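\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kc}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Mixed moment in a single weight]{Asymptotic formula for the mixed moment of $GL(2)$ and $GL(3)$ $L$-functions in a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

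\begin{abstract}
Let $H_{4k}$ be the set of primitive cusp forms of weight $4k$ for the full modular group. We evaluate the harmonic average of $L(\ff,1/2)L(\sym^2\ff,1/2)$ over $H_{4k}$, with no summation over $k$, up to an error $O(k^{-1/18+\epsilon})$. Previously only the upper bound $\log^3k$ was known. The proof applies a Farey dissection to a sum of generalised Dirichlet $L$-values and estimates the resulting correlations by the two-dimensional method of van der Corput. It follows that in every large weight $4k$ both central values are non-zero for at least $k^{1/4-\epsilon}$ forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Denote by $H_{4k}$ the set of normalised cuspidal Hecke eigenforms of weight $4k$ and level one. Let $\lambda_\ff(n)$ be the eigenvalues of $\ff\in H_{4k}$, scaled so that $|\lambda_\ff(p)|\le2$. The series
\begin{equation*}
L(\ff,s):=\sum_{n=1}^{\infty}\frac{\lambda_\ff(n)}{n^s},\qquad
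L(\sym^2\ff,s):=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_\ff(n^2)}{n^s}
\end{equation*}
converge for $\Re s>1$ and extend to entire functions. Our subject is the mixed moment
\begin{equation}\label{moment}
\M:=\sum_{\ff\in H_{4k}}\omega(\ff)L(\ff,1/2)L(\sym^2\ff,1/2),\qquad
\omega(\ff):=\frac{2\pi^2}{(4k-1)L(\sym^2\ff,1)}.
\end{equation}

Balkanova, Bhowmik, Frolenkov and Raulf \cite{BBFR1} evaluated $\M$ on average over $k\asymp K$. For a single weight they showed in \cite{BBFR2} that
\begin{equation}\label{dual}
\M=2\M^D+\mathcal{D}+O(k^{-1/2}).
\end{equation}
Here $\mathcal{D}$ is a dual moment, in which the zeta function and a double Dirichlet series are integrated against a ${}_3F_2$ function. With $\gamma_0$ denoting Euler's constant, the main term is
\begin{gather*}
2\M^D:=\zeta(3/2)c_k+2\zeta'(3/2),\\
c_k:=\frac{\pi}{2}-3\log2\pi+3\gamma_0+\frac{\Gamma'}{\Gamma}(2k-1/4)+\frac{\Gamma'}{\Gamma}(2k+1/4).
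\end{gather*}
Their estimate $\mathcal{D}\ll\log^3k$ exceeds the main term, and so gives only $\M\ll\log^3k$. Huang and Li \cite{HL} later obtained an asymptotic formula on average over $K^{\epsilon}$ consecutive weights, and noted that the case of one weight seems very difficult. We remove the average altogether and save a power of $k$.

\begin{thm}\label{main thm}
For any $\epsilon>0$ we have
\begin{equation}\label{main formula}
\M=2\M^D+O_\epsilon\left(k^{-1/18+\epsilon}\right).
\end{equation}
In particular, $\M\sim2\zeta(3/2)\log k$ as $k\to\infty$.
\end{thm}

\begin{rem}
By \eqref{dual}, which is not used in the proof, we obtain $\mathcal{D}\ll k^{-1/18+\epsilon}$. Square-root cancellation in the family would give the error term $O(k^{-1/2+\epsilon})$ in \eqref{main formula}. We do not reach this.
\end{rem}

The non-diagonal part of $\M$ involves the generalised Dirichlet $L$-function, obtained by analytic continuation of
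\begin{equation}\label{L def}
\LL_m(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{\ell=1}^{\infty}\frac{\#\{t\bmod 2\ell:\ t^2\equiv m\Mod{4\ell}\}}{\ell^s}.
\end{equation}
As in \cite{BBFR1}, we insert an approximate functional equation for $L(\ff,1/2)$ and apply the explicit formula for the twisted first moment of symmetric square $L$-functions. This reduces Theorem \ref{main thm} to the following estimate, in which $\kc:=4k-1$.

\begin{lem}\label{key lem}
Let $w$ be a smooth function supported in $[1,2]^2$ whose derivatives of each order $j\ge0$ are $O_j(1)$. Let $\epsilon>0$ be small, $N,M\ge1/2$ and $L:=N^2+M\le k^{1+\epsilon}$. Then
\begin{equation}\label{key}
\sum_{\substack{n,m\ge1\\ 4\mid n^2+m}}\LL_{-m}(1/2)\,w\Big(\frac nN,\frac mM\Big)\exp\Big(i\kc\arctan\frac{\sqrt m}{n}\Big)\ll k^{4/9+O(\epsilon)}L^{1/2}M^{1/4}.
\end{equation}
\end{lem}

We outline the argument for $N^2\asymp M\asymp k$. Even square-root cancellation in the sum over $n$ gives \eqref{key} only with $1/2$ in place of $4/9$, which amounts to $\M\ll k^\epsilon$. To go further we take the Fourier transform in $m$ and cut its support into about $A$ Farey arcs. A modular substitution on each arc shortens the sum over $m$ to length $k/A$. We then apply the Cauchy--Schwarz inequality, keeping both the arcs and the variable $n$ inside the square. The diagonal gains a factor $A^{-1}$. The other terms are indexed by matrices in $SL_2(\Z)$, and all but a few of them are double exponential sums whose phase is close to a difference of two functions of one variable. Differencing in both variables gains $k^{-1/6}$ in these sums. The square of the error term in \eqref{main formula} is then bounded by $k^{\epsilon}(A^{-1}+A^{1/2}k^{-1/6})$, and we choose $A=k^{1/9}$.

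An asymptotic formula, unlike an upper bound, detects non-vanishing.

\begin{thm}\label{nonvanishing}
For any $\epsilon>0$ and all sufficiently large $k$, there are at least $k^{1/4-\epsilon}$ forms $\ff\in H_{4k}$ with $L(\ff,1/2)L(\sym^2\ff,1/2)\neq0$.
\end{thm}

Several ingredients come from earlier work. The combination of a Farey dissection with modular transformations is due to Jutila \cite{J2}. The reduction to correlations under fractional linear maps is an archimedean counterpart of the work of Fouvry, Kowalski and Michel \cite{FKM}. Extra cancellation in off-diagonal terms also underlies the results of \cite{HMQ,HMSS} beyond the Weyl bound for $GL(2)$. A barrier of the same kind as ours occurs for the cubic moment of Hardy's function. It was recently overcome by J\"a\"asaari \cite{Jaa}, who opens the ternary divisor function and applies van der Corput's method in three variables. That argument does not apply directly to \eqref{key}, since opening $\LL_{-m}(1/2)$ produces quadratic characters in place of smooth variables.

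In Section \ref{sec:2} we prove a transformation formula for sums of $\LL_m(1/2)$. Section \ref{sec:3} contains the twisted first moment and approximations to the special functions in it. Section \ref{sec:4} provides the estimates for exponential sums. Lemma \ref{key lem} and the two theorems are proved in Section \ref{sec:5}.

Throughout, $k$ is large and $e(x)=\exp(2\pi ix)$. We write $U\pc V$ for $U\ll k^{O(\epsilon)}V$. A quantity is \emph{negligible} if it is $O(k^{-j})$ with $j$ as large as we please. Following \cite{KPY}, a smooth function is called \emph{$R$-inert} if its derivatives of every order $j\ge0$ are $O_j(R^j)$, and \emph{inert} if this holds with $R=1$.

\section{Sums of generalised Dirichlet $L$-functions}\label{sec:2}

The function $\LL_m(s)$ is zero unless $m\equiv0,1\Mod4$. By \cite[Proposition 3]{Z} we have $\LL_0(s)=\zeta(2s-1)$, and for $m=Dl^2$ with $D$ a fundamental discriminant or $D=1$,
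\begin{equation*}
\LL_m(s)=L(s,\chi_D)\sum_{l_1l_2=l}\mu(l_1)\chi_D(l_1)l_1^{-s}\sigma_{1-2s}(l_2).
\end{equation*}
Hence $\LL_m(s)$ is holomorphic for $s\ne1$ and grows at most polynomially in $m$, locally uniformly in $s$. Jutila's estimate \cite{J1} for the second moment of $L(1/2,\chi_D)$ gives
\begin{equation}\label{mean square}
\sum_{|m|\le Y}|\LL_m(1/2)|^2\ll Y^{1+\epsilon}\qquad(Y\ge1).
\end{equation}

For a Schwartz function $\phi$ let $\hat\phi(y):=\int\phi(x)e(xy)dx$. For $\nu\in\{0,1\}$ define
\begin{equation*}
\tau_\nu(\phi):=\sum_{m\equiv\nu\Mod4}\LL_m(1/2)\hat\phi(m/4),\qquad
\cN_\nu(\phi):=\sum_{m\equiv\nu\Mod4}|\hat\phi(m/4)|^2.
\end{equation*}
The formulas of Poisson and Parseval show that
\begin{gather}
\sum_{m\equiv\nu\Mod4}\hat\phi(m/4)e(-mx/4)=\sum_{h\in\Z}i^{\nu h}\phi(x+h),\label{poisson}\\
\cN_\nu(\phi)=\int_0^1\Big|\sum_{h\in\Z}i^{\nu h}\phi(x+h)\Big|^2dx.\label{parseval}
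\end{gather}

\begin{lem}\label{lem:cauchy}
Suppose that $1\le Y\le k^2$ and $\|\phi^{(j)}\|_1\ll_jk^{O(1)}Y^j$ for all $j\ge0$, with the exponent $O(1)$ independent of $j$. Then $|\tau_\nu(\phi)|^2\pc Y\cN_\nu(\phi)+1$.
\end{lem}
\begin{proof}
Integration by parts shows that the terms with $|m|>k^\epsilon Y$ are negligible. For the others use the Cauchy--Schwarz inequality and \eqref{mean square}.
\end{proof}

Let $\vartheta_\nu(z):=\sum_{t\equiv\nu\Mod2}e(t^2z/4)$, and let $\vartheta$ be the column vector with entries $\vartheta_0,\vartheta_1$. The classical relations
\begin{equation*}
\vartheta(z+1)=\begin{pmatrix}1&0\\0&i\end{pmatrix}\vartheta(z),\qquad
\vartheta(-1/z)=\sqrt{\frac{-iz}{2}}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\vartheta(z)
\end{equation*}
show that for each $\gamma=\left(\begin{smallmatrix}p&*\\q&r\end{smallmatrix}\right)\in SL_2(\Z)$ there is a unique unitary matrix $U_\gamma$ such that
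\begin{equation}\label{theta}
\vartheta(\gamma z)=(qz+r)^{1/2}U_\gamma\vartheta(z),
\end{equation}
with the principal square root. For $T_h:=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ and $\nu,\mu\in\{0,1\}$ we have
\begin{equation}\label{U shift}
(U_{T_h\gamma})_{\nu\mu}=i^{\nu h}(U_\gamma)_{\nu\mu},\qquad
(U_{\gamma T_h})_{\nu\mu}=i^{\mu h}(U_\gamma)_{\nu\mu}.
\end{equation}

The next result is a form of the Voronoi formula for $\LL_m(1/2)$ (compare \cite{BF2,BC}), written as an identity of distributions in the spirit of \cite{MS}. We include a short proof.

\begin{thm}\label{thm:transf}
Let $\gamma$ be as above, and let $\phi$ be a smooth function with compact support on which $p-qx>0$. Put $(\phi|\gamma)(u):=\phi(\gamma u)/(qu+r)$ for $qu+r>0$, and $(\phi|\gamma)(u):=0$ otherwise. Then $\|\phi|\gamma\|_2=\|\phi\|_2$ and
\begin{equation*}
\tau_\nu(\phi)=\sum_{\mu=0,1}(U_\gamma)_{\nu\mu}\,\tau_\mu(\phi|\gamma).
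\end{equation*}
\end{thm}
\begin{proof}
Since $p-q\gamma u=1/(qu+r)$, the first claim is a change of variable. For $x\in\Q$ with denominator $\den(x)$, let $g_\nu(x)$ be the mean value of the periodic sequence $e(xt^2/4)$ over $t\equiv\nu\Mod2$. Note that $g_\nu(x+h)=i^{\nu h}g_\nu(x)$. If $m\equiv\nu\Mod4$, then by orthogonality the numerator of the $\ell$-th term in \eqref{L def} equals $\sum_{j\bmod\ell}g_\nu(j/\ell)e(-mj/(4\ell))$. Thus for $\Re s>2$
\begin{equation*}
\LL_m(s)=\zeta(2s)\sum_{x\in\Q\cap[0,1)}\frac{g_\nu(x)e(-mx/4)}{\den(x)^s},
\end{equation*}
and \eqref{poisson} gives
\begin{equation}\label{measure}
\sum_{m\equiv\nu\Mod4}\LL_m(s)\hat\phi(m/4)=\zeta(2s)\sum_{x\in\Q}\frac{g_\nu(x)\phi(x)}{\den(x)^s}.
\end{equation}

Poisson summation in residue classes shows that $(-2iz)^{1/2}\vartheta_\nu(x+z)\to g_\nu(x)$ as $z\to0$ non-tangentially. Take $u\in\Q$ with $qu+r>0$, and let $z=u+iy\to u$ in \eqref{theta}. As $\gamma z-\gamma u\sim iy(qu+r)^{-2}$, we obtain
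\begin{equation*}
g_\nu(\gamma u)=(qu+r)^{-1/2}\sum_\mu(U_\gamma)_{\nu\mu}g_\mu(u).
\end{equation*}
Moreover $\den(\gamma u)=(qu+r)\den(u)$. Substituting $x=\gamma u$, we see that \eqref{measure} is the linear combination, with coefficients $(U_\gamma)_{\nu\mu}$, of the same expressions formed with $\mu$ and the function $\phi(\gamma u)(qu+r)^{-1/2-s}$. Written in terms of the sums over $m$, this identity continues analytically to $s=1/2$.
\end{proof}

\section{The twisted first moment and special functions}\label{sec:3}

For $0<x<1$ let
\begin{align*}
\Phi_{2k}(x)&:=\frac{\Gamma(2k-1/4)\Gamma(3/4-2k)}{\Gamma(1/2)}\,{}_2F_1\Big(2k-\frac14,\frac34-2k;\frac12;x\Big),\\
\Psi_{2k}(x)&:=x^{2k}\frac{\Gamma(2k-1/4)\Gamma(2k+1/4)}{\Gamma(4k)}\,{}_2F_1\Big(2k-\frac14,2k+\frac14;4k;x\Big).
\end{align*}

\begin{lem}\label{lem:EF}
For every integer $l\ge1$ we have
\begin{equation*}
\sum_{\ff\in H_{4k}}\omega(\ff)\lambda_\ff(l)L(\sym^2\ff,1/2)=M^D(l)+M^{ND}(l)+ET_1(l)+ET_2(l).
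\end{equation*}
Here $M^D(l)=(c_k-\log l)/(2l^{1/4})$ if $l$ is a square, $M^D(l)=0$ otherwise, and
\begin{align*}
M^{ND}(l)&=\frac{\sqrt{2\pi}}{2l^{1/4}}\frac{\Gamma(2k-1/4)}{\Gamma(2k+1/4)}\LL_{-4l}(1/2),\\
ET_1(l)&=\frac{1}{l^{1/4}}\sum_{1\le n<2\sqrt l}\LL_{n^2-4l}(1/2)\,\Phi_{2k}\Big(\frac{n^2}{4l}\Big),\\
ET_2(l)&=\frac{1}{\sqrt{2l}}\sum_{n>2\sqrt l}\LL_{n^2-4l}(1/2)\sqrt n\,\Psi_{2k}\Big(\frac{4l}{n^2}\Big).
\end{align*}
\end{lem}
\begin{proof}
See \cite[Theorem 2.1]{BF1} and \cite[Lemma 3.1]{BBFR1}.
\end{proof}

\begin{lem}
For $1/\kc\le\theta<\pi/2$ and $0<x<1$ we have
\begin{gather}
\Phi_{2k}(\cos^2\theta)=-2\sqrt\pi\,\frac{\sin\kc\theta}{(\kc\sin\theta)^{1/2}}+O\left((k\sin\theta)^{-3/2}\right),\label{Phi}\\
0<\Psi_{2k}(x)\le(1-x)^{-1}\left(1-\sqrt{1-x}\right)^{2k-5/4}.\label{Psi}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathsf{P}$ and $\mathsf{Q}$ be the Ferrers functions of degree $\kc-1/2$ and order zero. By \cite[Section 6.1]{BF1} and \cite[(14.9.10)]{HMF},
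\begin{equation*}
\Phi_{2k}(\cos^2\theta)=-\pi\mathsf{P}(\cos\theta)-\pi\mathsf{P}(-\cos\theta)=-\pi\mathsf{P}(\cos\theta)+2\mathsf{Q}(\cos\theta).
\end{equation*}
The Liouville--Green approximations \cite[(14.15.11), (14.15.12)]{HMF} show that this equals
\begin{equation*}
-\pi(\theta/\sin\theta)^{1/2}\big(J_0(\kc\theta)+Y_0(\kc\theta)\big)+O\big(k^{-1}(k\theta)^{-1/2}\big).
\end{equation*}
Since $J_0(y)+Y_0(y)=2(\pi y)^{-1/2}\sin y+O(y^{-3/2})$, we obtain \eqref{Phi}. Next, Euler's integral gives
\begin{equation*}
\Psi_{2k}(x)=x^{5/4}\int_0^1\Big(\frac{xt(1-t)}{1-xt}\Big)^{2k-5/4}\frac{t^{1/2}dt}{1-xt}.
\end{equation*}
The maximum of the fraction in brackets is $(1-\sqrt{1-x})/(1+\sqrt{1-x})$, which proves \eqref{Psi}.
\end{proof}

\section{Exponential sums}\label{sec:4}

By a \emph{phase} we mean a smooth real function whose derivatives of each order $j\ge1$ are $O_j(1)$. All weights in this section are supported in a fixed bounded set, and phases are defined at least within a fixed distance of the support.

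We use the method of stationary phase in the following form \cite[Theorems 7.7.1 and 7.7.5]{Ho}. Let $P(\mathbf t,\mathbf y)$ be a phase with $\mathbf t\in\R^j$, and let $w$ be $R$-inert, where $R\ge1$ and $T/R^2\ge k^{1/5}$. The integral below is negligible if $|\nabla_{\mathbf t}P|\gg1$ on the support of $w$. If instead there is a critical point $\mathbf t(\mathbf y)$, and $|\nabla_{\mathbf t}P|\gg|\mathbf t-\mathbf t(\mathbf y)|$ on a region containing it and the support, then up to a negligible error
\begin{equation}\label{SP}
\int w(\mathbf t,\mathbf y)e(TP(\mathbf t,\mathbf y))d\mathbf t=T^{-j/2}w_1(\mathbf y)\,e\big(TP(\mathbf t(\mathbf y),\mathbf y)\big).
\end{equation}
Here $w_1$ is a finite sum of terms $T^{-i}(D_iw)(\mathbf t(\mathbf y),\mathbf y)$, where $D_i$ is a differential operator of order $2i$ with inert coefficients. In particular $w_1$ is $R$-inert, and it vanishes unless the critical point lies in the support of $w$.

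We also need the third derivative test \cite[Theorem 5.11]{T}. If $w$ is inert and $|P_0'''|\asymp1$ on a bounded interval containing its support, then for $H>0$
\begin{equation}\label{third}
\sum_nw(n/H)e(TP_0(n/H))\ll H^{1/2}T^{1/6}+HT^{-1/6}+1.
\end{equation}

\subsection{Sums of oscillatory integrals}
For a function $P(x,s)$ put
\begin{equation*}
\cK(P):=P_{xxx}P_{ss}^3-3P_{xxs}P_{ss}^2P_{xs}+3P_{xss}P_{ss}P_{xs}^2-P_{sss}P_{xs}^3.
\end{equation*}
This is the third derivative of $P$ in the direction $(P_{ss},-P_{xs})$.

\begin{lem}\label{lem:1D}
Let $w$ be inert and let $P$ be a phase with $|\cK(P)|\gg1$ on the support of $w$. For $1/2\le H\le k$ and $k^{1/5}\le T\le k$ we have
\begin{equation*}
\sum_{n\in\Z}\int w\Big(\frac nH,s\Big)e\Big(TP\Big(\frac nH,s\Big)\Big)ds\ll H^{1/2}T^{-1/3}+HT^{-2/3}+T^{-1/6}.
\end{equation*}
\end{lem}
\begin{proof}
Let $\mathcal{H}:=P_{xx}P_{ss}-P_{xs}^2$. The hypothesis implies $|P_{ss}|+|P_{xs}|\gg1$, and so $|P_{ss}|+|\mathcal{H}|\gg1$. After a partition of unity into $O(1)$ pieces, we may assume that $w$ is supported in a sufficiently small disc, near which $|\cK(P)|\gg1$ and either $|P_{ss}|\gg1$ or $|\mathcal{H}|\gg1$.

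Suppose that $|P_{ss}|\gg1$. Then either the integrals are negligible, or the equation $P_s=0$ defines a smooth function $s(x)$ near the disc. In the latter case put $P_0(x):=P(x,s(x))$. As $s'=-P_{xs}/P_{ss}$, we find $P_0'''=\cK(P)/P_{ss}^3$. By \eqref{SP} and \eqref{third} the sum is
\begin{equation*}
\ll T^{-1/2}\big(H^{1/2}T^{1/6}+HT^{-1/6}+1\big).
\end{equation*}

Suppose that $|\mathcal{H}|\gg1$. By Poisson summation the sum equals
\begin{equation*}
H\sum_{j\in\Z}\iint w(x,s)e\big(T(P(x,s)-yx)\big)dxds,\qquad y=jH/T.
\end{equation*}
The map $\nabla P$ takes a neighbourhood of our disc diffeomorphically onto a disc. The terms for which $(y,0)$ is outside the latter disc are negligible in total. The other $y$ form an interval, on which $\nabla P=(y,0)$ defines a point $(x(y),s(y))$ with derivative $(P_{ss},-P_{xs})/\mathcal{H}$. The critical value $P_0(y)$ satisfies $P_0'=-x(y)$, whence $P_0''=-P_{ss}/\mathcal{H}$ and $P_0'''=\cK(P)/\mathcal{H}^3$. Applying \eqref{SP} in two variables, and then \eqref{third} with $T/H$ in place of $H$, we obtain the bound
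\begin{equation*}
\frac HT\left((T/H)^{1/2}T^{1/6}+(T/H)T^{-1/6}+1\right).
\end{equation*}
Both bounds are acceptable.
\end{proof}

\subsection{Double sums}
In the next lemma subscripts denote derivatives with respect to the first and second variable.

\begin{lem}\label{lem:2D}
Let $P$ be a phase on $[1/2,3]^2$ with $|P_{111}|,|P_{222}|\gg1$ and $|P_{112}|+|P_{122}|\le\delta_1$, where $\delta_1$ is sufficiently small in terms of the other implied constants. Let $Z\le k$ be large, let $1/2\le N\le Z^{2/3}$, and let $w$ be $Z^{1/3}$-inert with support in $[1,2]^2$. Then
\begin{equation*}
S:=\sum_{\mathbf n\in\Z^2}w(\mathbf n/N)e(ZP(\mathbf n/N))\pc NZ^{1/3}(1+N^2/Z).
\end{equation*}
\end{lem}
\begin{proof}
Put $H:=NZ^{-1/3}$, $Y:=Z/N^2$ and $E:=1+1/Y$. The claim is trivial if $H<2$. Otherwise the Weyl--van der Corput inequality \cite[Lemma 6.1]{GK} gives
\begin{equation}\label{A process}
|S|^2\ll\frac{N^2}{H^2}\sum_{|h_1|,|h_2|\le H}|S(\mathbf h)|,\qquad
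S(\mathbf h):=\sum_{\mathbf n}w\Big(\frac{\mathbf n+\mathbf h}{N}\Big)\overline{w\Big(\frac{\mathbf n}{N}\Big)}e(p_{\mathbf h}(\mathbf n)),
\end{equation}
where $p_{\mathbf h}(\mathbf x):=ZP((\mathbf x+\mathbf h)/N)-ZP(\mathbf x/N)$.

The derivatives of order $j$ of the weight in $S(\mathbf h)$ are $O(H^{-j})$. Since $Z/N^3=H^{-3}$, the same is true of $p_{\mathbf h}$ for $j\ge2$. Insert $1=H^{-2}\int\varphi((\mathbf n-\mathbf x)/H)d\mathbf x$ with a fixed bump function $\varphi$. For each $\mathbf x$, Poisson summation bounds the sum over $\mathbf n$ by $O_j(H^2(1+H\|\nabla p_{\mathbf h}(\mathbf x)\|)^{-j})$, where $\|\cdot\|$ is the distance to $\Z^2$. Moreover $\nabla p_{\mathbf h}(N\boldsymbol\xi)=Y\nabla^2P(\boldsymbol\xi)\mathbf h+O(1/H)$. Therefore, up to a negligible error,
\begin{equation}\label{sublevel}
S(\mathbf h)\ll N^2\meas\left\{\boldsymbol\xi\in[3/4,9/4]^2:\ \|Y\nabla^2P(\boldsymbol\xi)\mathbf h\|\le k^\epsilon/H\right\}.
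\end{equation}

Divide $[3/4,9/4]^2$ into equal squares of side $\asymp\ell$, where $\ell:=1/(HY)=N/Z^{2/3}\le1$. On a square with centre $\boldsymbol\xi_0$ write $\boldsymbol\xi=\boldsymbol\xi_0+\ell\mathbf t$ with $\mathbf t=O(1)$. Then
\begin{equation*}
Y\nabla^2P(\boldsymbol\xi)\mathbf h=Y\nabla^2P(\boldsymbol\xi_0)\mathbf h+H^{-1}\big(A\mathbf t+O(1/Y)\big),
\end{equation*}
where $A_{ij}:=h_1P_{ij1}(\boldsymbol\xi_0)+h_2P_{ij2}(\boldsymbol\xi_0)$. The left-hand side varies by $O(1)$ on the square. So the condition in \eqref{sublevel} confines $A\mathbf t$ to $O(1)$ discs of radius $\pc E$.

Let $\mathbf h\ne0$, and suppose by symmetry that $|h_1|\ge|h_2|$. Then $|A_{11}|\asymp|h_1|$ and $|A_{12}|\le\delta_1|h_1|$. Put $\Lambda:=A_{22}-A_{12}^2/A_{11}$. For each disc, elimination of $t_1$ confines $\Lambda t_2$ to an interval of length $\pc E$. For given $t_2$, the same holds for $A_{11}t_1$. The proportion of the square occupied by the set in \eqref{sublevel} is thus
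\begin{equation*}
\pc\frac{E^2}{|h_1|(1+|\Lambda|)}.
\end{equation*}
For fixed $h_1$ we have $\partial\Lambda/\partial h_2=P_{222}(\boldsymbol\xi_0)+O(\delta_1)$, and so $\sum_{h_2}(1+|\Lambda|)^{-1}\ll\log k$. Summing over $h_1$ and over the squares, we get $\sum_{\mathbf h\neq0}|S(\mathbf h)|\pc N^2E^2$. As $S(0)\ll N^2$, it follows from \eqref{A process} that $S\pc N^2E/H$, as required.
\end{proof}

\subsection{The phase function}
For $0<\alpha<1$ and $\beta:=1-\alpha$ define, for $\xi,s>0$,
\begin{equation*}
F(\xi,s):=\frac{1}{\sqrt{\alpha\beta}}\arctan\frac{\sqrt{\beta s}}{\sqrt\alpha\,\xi}.
\end{equation*}
In this subsection write $a:=\alpha\xi^2$, $b:=\beta s$ and $Q:=a+b$. Then
\begin{equation}\label{F der}
f:=-F_\xi=\frac{\sqrt s}{Q},\qquad F_s=\frac{\xi}{2\sqrt s\,Q},\qquad F_{ss}=-\frac{\xi(a+3b)}{4s^{3/2}Q^2}.
\end{equation}
For $y>0$ the equation $F_s(\xi,s)=y$ has a unique solution $s$. With this $s$ we put
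\begin{equation*}
G(\xi,y):=ys-F(\xi,s).
\end{equation*}

\begin{lem}\label{lem:phase}
On fixed compact subsets of $(0,\infty)^2$, and uniformly in $\alpha$, the functions $F$ and $G$ are phases with the following properties.
\begin{enumerate}
\item[(i)] We have $-F_{ss}\asymp1$, $G_y\asymp1$ and $G_{\xi\xi\xi}\asymp1$.
\item[(ii)] If $b\le7a/5$, then $\cK(f)\gg1$.
\item[(iii)] If $b\ge6a/5$ and $|t|\asymp1$, then the function $P(t,s)=tf(\xi,s)$ satisfies $|\cK(P)|\gg1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $Q\asymp1$, the claims about $F$ follow from \eqref{F der}. With $z:=s/\xi^2$, the equation $F_s=y$ reads $2y\xi^2\sqrt z(\alpha+\beta z)=1$. Hence $z\asymp1$, $G$ is a phase, $G_y=s\asymp1$, and
\begin{equation*}
G_\xi=2y\xi z,\qquad\frac{\xi z_\xi}{z}=-\frac{4(\alpha+\beta z)}{\alpha+3\beta z},\qquad G_{\xi\xi}=-2yz\,\frac{3\alpha+\beta z}{\alpha+3\beta z}.
\end{equation*}
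One more differentiation proves (i):
\begin{equation*}
G_{\xi\xi\xi}=\frac{8yz(\alpha+\beta z)(3\alpha^2+2\alpha\beta z+3\beta^2z^2)}{\xi(\alpha+3\beta z)^3}\asymp1.
\end{equation*}

For the other claims we compute
\begin{gather*}
sf_s=\frac{f}{2Q}(a-b),\qquad s^2f_{ss}=\frac{f}{4Q^2}(3b^2-6ab-a^2),\qquad\xi sf_{\xi s}=\frac{f}{Q^2}a(3b-a),\\
\xi^3f_{\xi\xi\xi}=\frac{24f}{Q^3}a^2(b-a),\qquad\xi^2sf_{\xi\xi s}=\frac{3f}{Q^3}a(a^2-6ab+b^2),\\
\xi s^2f_{\xi ss}=\frac{f}{2Q^3}a(a^2+10ab-15b^2),\\
s^3f_{sss}=\frac{3f}{8Q^3}(a^3+5a^2b+15ab^2-5b^3).
\end{gather*}
Substitution gives
\begin{gather*}
\cK(f)=\frac{3a^2\left(5a^4+27b^2(2a^2-b^2)\right)}{16\xi^3s^4Q^{10}},\\
\cK(P)=tf_s^2(3f_{ss}^2-f_sf_{sss})=\frac{3tb(a-b)^2\left(2a^3+a^2b+b(2a-b)^2\right)}{16s^4Q^{10}}.
\end{gather*}
In case (ii) we have $a\gg1$ and $b^2\le2a^2$. In case (iii) we have $b\gg1$ and $b-a\gg1$. The lemma follows.
\end{proof}

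\section{Asymptotic formula for the mixed moment}\label{sec:5}

We first prove Lemma \ref{key lem}. By \eqref{mean square} the sum in \eqref{key} is $\pc NM$, which suffices if $M<k^{4/7}$. So let $M\ge k^{4/7}$. We may assume that $w$ is supported in a square of side $\delta_0$, a small absolute constant. Since $\LL_m(1/2)$ is real, we may also conjugate the exponential. Put
\begin{equation*}
\rho:=N\sqrt M/L\le1/2,\qquad Z:=\kc\rho/(2\pi),\qquad X:=4Z/M.
\end{equation*}
With $\alpha=N^2/L$ we have $\kc\arctan(\sqrt m/n)=2\pi ZF(n/N,m/M)$.

The condition $4\mid n^2+m$ means that $n\equiv\nu\Mod2$ and $-m\equiv\nu\Mod4$ for some $\nu\in\{0,1\}$. A sum over odd $n$ is a sum over all $n$ minus a sum over even $n$. A sum over even $n$ is a sum over all $n$ with $N/2$ in place of $N$, the other parameters being unchanged. The relations below are not affected by this replacement. It is therefore enough to consider
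\begin{equation*}
\Sigma:=\sum_{-m\equiv\nu\Mod4}\LL_{-m}(1/2)K(m),\qquad K(m):=\sum_{n\in\Z}w\Big(\frac nN,\frac mM\Big)e\Big(-ZF\Big(\frac nN,\frac mM\Big)\Big),
\end{equation*}
where still $N\ge1/2$, as otherwise $K=0$. We have to show that
\begin{equation}\label{goal}
|\Sigma|^2\pc\cT,\qquad\text{where}\quad\cT:=k^{-1/9}\rho^{-2}ZMN\asymp k^{8/9}LM^{1/2}.
\end{equation}

From $N^2,M\le L\pc k$ we obtain
\begin{equation}\label{relations}
Z\asymp k\rho,\qquad\rho\pc X,\qquad\rho N^2\pc Z,\qquad N^2\ll k/(\rho X).
\end{equation}
Furthermore $Z/N\asymp k\sqrt M/L\gg k^{2/7-\epsilon}$ and $N\pc k^{1/2}$, so that
\begin{equation}\label{relations2}
Z/N\ge k^{1/4},\qquad N\le Z^{2/3}.
\end{equation}

\subsection{Analysis of the mean square of $K$}
By Poisson summation, both $\sum_{m\in\Z}|K(m)|^2$ and $\int|K(m)|^2dm$ are at most
\begin{equation*}
\Xi:=\sum_{j\in\Z}\Big|\int|K(m)|^2e(-jm)dm\Big|.
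\end{equation*}

\begin{lem}\label{lem:Xi}
We have
\begin{equation*}
\Xi\pc MN\min\left(1+X,\ \rho^{-1}(1+Xk^{-1/9})\right).
\end{equation*}
\end{lem}
\begin{proof}
Open the square, denoting the variables by $n+h$ and $n$. The terms with $h=0$ contribute $O(MN)$. Split the others smoothly into dyadic ranges $h=Ht$ with $1/2\le|t|\le2$ and $1\le H\le2\delta_0N$. Put
\begin{equation*}
\Delta:=H/N,\qquad T:=Z\Delta\ge k^{1/4},\qquad\xi:=n/N,\qquad s:=m/M.
\end{equation*}
The weight is inert in $(\xi,t,s)$. The exponential is $e(TP)$, where, with $J:=jM/T$,
\begin{equation*}
P=\Delta^{-1}\big(F(\xi,s)-F(\xi+\Delta t,s)\big)-Js=tf(\xi,s)-Js+O(\Delta).
\end{equation*}
All derivatives of the error term are $O(\Delta)$ as well. The terms in which $|J|$ exceeds a large constant are negligible in total. This leaves $O(1+X\Delta)$ values of $j$.

As $\delta_0$ is small, one of the conditions in Lemma \ref{lem:phase} (ii), (iii) holds on the whole support of $w$, and the term $O(\Delta)$ does not affect the lower bound for $|\cK|$. In case (ii) we fix $h$ and apply Lemma \ref{lem:1D} to the sum over $n$. In case (iii) we fix $n$ and apply it to the sum over $h$. For each $j$ we obtain, respectively,
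\begin{equation*}
MH\big(N^{1/2}T^{-1/3}+NT^{-2/3}+T^{-1/6}\big),\qquad MN\big(H^{1/2}T^{-1/3}+HT^{-2/3}+T^{-1/6}\big).
\end{equation*}
By \eqref{relations2}, both expressions are $\ll MN(N^{1/2}Z^{-1/3}+T^{-1/6})$. Summation over $j$ and $H$ yields
\begin{equation*}
\Xi\pc MN(1+X\Theta),\qquad\Theta:=N^{1/2}Z^{-1/3}+Z^{-1/6}\ll1.
\end{equation*}
This is the first bound. By \eqref{relations} we have $N^{1/2}Z^{-1/3}\ll\rho^{-7/12}k^{-1/12}X^{-1/4}$. Hence
\begin{equation*}
\rho X\Theta\ll(Xk^{-1/9})^{3/4}+Xk^{-1/6}\ll1+Xk^{-1/9},
\end{equation*}
which gives the second bound.
\end{proof}

By the Cauchy--Schwarz inequality and \eqref{mean square},
\begin{equation*}
|\Sigma|^2\pc M\Xi\asymp\cT\,\frac{k^{1/9}\rho^2}{X}\,\frac{\Xi}{MN}.
\end{equation*}
If $\rho\le k^{-1/9}$, then \eqref{goal} follows from the first bound of Lemma \ref{lem:Xi} and $\rho\pc X$. If $X\ge k^{1/9}$, it follows from the second bound. From now on we assume that $\rho>k^{-1/9}$ and $X<k^{1/9}$, and we put
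\begin{equation*}
C:=(k^{1/9}/X)^{1/2}\ge1.
\end{equation*}
In this range
\begin{equation}\label{range}
Z\gg k^{8/9},\quad M\gg k^{7/9},\quad C^2\pc k^{2/9},\quad\Xi\pc\frac{MN}{\rho},\quad\cT\asymp\frac{M}{C^2}\cdot\frac{MN}{\rho^2}.
\end{equation}

\subsection{Farey dissection}
Let
\begin{equation*}
v_0(x):=\frac14\int K(m)e\Big(\frac{mx}{4}\Big)dm=\frac M4\sum_n\int w\Big(\frac nN,s\Big)e\Big(Z\Big(\frac{xs}{X}-F\Big(\frac nN,s\Big)\Big)\Big)ds.
\end{equation*}
Then $\hat v_0(-m/4)=K(m)$, and so $\Sigma=\tau_\nu(v_0)$. On $[1,2]^2$ we have $1/12\le F_s\le1$. Fix a smooth function $\chi_0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/20,2]$, and put $v(x):=\chi_0(x/X)v_0(x)$. Integration by parts in $s$ shows that $v-v_0$ and its derivatives have negligible $L^1$-norms. Thus $\Sigma-\tau_\nu(v)$ is negligible, and
\begin{equation}\label{v norms}
\|v\|_2^2+\cN_\nu(v)\pc MN/\rho,\qquad v^{(j)}\ll_jNM^{j+1}.
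\end{equation}
By \eqref{SP} and Lemma \ref{lem:phase} (i), up to a negligible error
\begin{equation}\label{v formula}
v(x)=\frac{M}{\sqrt Z}\sum_nw_1\Big(\frac nN,\frac xX\Big)e\Big(ZG\Big(\frac nN,\frac xX\Big)\Big),
\end{equation}
where $w_1(\xi,y)$ is inert and supported in $1\le\xi\le2$, $y\asymp1$.

Fix an even smooth function $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define the $1$-periodic function
\begin{equation*}
\Omega(x):=\sum_{1\le q\le C}\sum_{(p,q)=1}\chi(C(p-qx)).
\end{equation*}
By Dirichlet's approximation theorem $\Omega\ge1$. For each $x$ only $O(1)$ terms are non-zero. Indeed, any two contributing pairs $(p,q)$ have determinant at most $4$ in absolute value. Fix one such pair. Two others having the same determinant $j\neq0$ with it differ by $t$ times the fixed pair, where $t\in\Z$ and $|tj|\le4$. It follows that $\Omega^{(j)}\ll C^{2j}$.

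Let $\cG$ be the set of $\gamma=\left(\begin{smallmatrix}p&*\\q&r\end{smallmatrix}\right)\in SL_2(\Z)$ with $1\le|q|\le C$, and let $\cG_0\subset\cG$ contain one matrix for each first column. Choose $B_\infty\asymp M/C$ such that $B_\infty/C$ is a power of $2$, and let $B$ run over the numbers $2^jC$ in $[C,B_\infty)$. Put $\psi(y):=\chi(y)-\chi(2y)$ for $y>0$ and $\psi(y):=0$ for $y\le0$. Suppressing the dependence on $B$, we define
\begin{equation*}
\psi_\gamma(x):=\frac{\psi(B(p-qx))}{\Omega(x)},\qquad\psi_\infty(x):=\sum_{1\le q\le C}\sum_{(p,q)=1}\frac{\chi(B_\infty(p-qx))}{\Omega(x)},
\end{equation*}
and $\psi_\gamma:=0$ for $\gamma\notin\cG$. Then $\psi_\gamma^{(j)}\ll(BC)^j$, $\psi_\infty^{(j)}\ll M^j$ and $\psi_\infty+\sum_B\sum_{\gamma\in\cG_0}\psi_\gamma=1$. Consequently,
\begin{equation}\label{dissection}
\tau_\nu(v)=\tau_\nu(\psi_\infty v)+\sum_B\Sigma_B,\qquad\Sigma_B:=\sum_{\gamma\in\cG_0}\tau_\nu(\psi_\gamma v).
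\end{equation}
Let $v_\gamma:=(\psi_\gamma v)|\gamma$. This function is supported in $B/2\le qu+r\le2B$.

\begin{lem}\label{lem:SigmaB}
For each $B$ there is $\mu\in\{0,1\}$ such that, with $\eta_\gamma:=(U_\gamma)_{\nu\mu}$,
\begin{equation*}
|\Sigma_B|^2\pc\Big(1+\frac{M}{B^2}\Big)\mathcal{I}_B+1,\qquad\mathcal{I}_B:=\int_0^1\Big|\sum_{\gamma\in\cG}\eta_\gamma v_\gamma(u)\Big|^2du.
\end{equation*}
\end{lem}
\begin{proof}
By Theorem \ref{thm:transf} we have $\Sigma_B=\sum_\mu\tau_\mu(\phi_\mu)$, where $\phi_\mu:=\sum_{\gamma\in\cG_0}(U_\gamma)_{\nu\mu}v_\gamma$. On the support of $v_\gamma$, the derivative of order $j\ge1$ of $u\mapsto\gamma u$ is $O(C^{j-1}B^{-j-1})$. As $BC\ll M$, the chain rule and \eqref{v norms} give $\|\phi_\mu^{(j)}\|_1\ll k^{O(1)}(M/B^2)^j$. So Lemma \ref{lem:cauchy} applies with $Y=1+M/B^2$. Finally, $v_\gamma(u+h)=v_{\gamma T_h}(u)$, and therefore $\cN_\mu(\phi_\mu)=\mathcal{I}_B$ by \eqref{parseval} and \eqref{U shift}.
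\end{proof}

\subsection{Analysis of $\Sigma_B$ for small $B$}
\begin{lem}\label{lem:small}
For $B\le Ck^{1/9}$ we have $|\Sigma_B|^2\pc\cT$.
\end{lem}
\begin{proof}
Here $B^2\le M$. By Lemma \ref{lem:SigmaB} and \eqref{range}, it suffices to prove that
\begin{equation}\label{IB}
\mathcal{I}_B\pc(B/C)^{3/2}MN/\rho^2.
\end{equation}
Opening the square and unfolding, we have
\begin{equation*}
\mathcal{I}_B=\sum_{\gamma\in\cG_0}\sum_{\gamma'\in\cG}\eta_\gamma\overline{\eta_{\gamma'}}\int_\R v_\gamma(u)\overline{v_{\gamma'}(u)}du.
\end{equation*}
Write $\gamma'=\sigma\gamma$ with $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$, and substitute $x=\gamma u$. This gives $\mathcal{I}_B=\sum_\sigma I(\sigma)$, where
\begin{gather*}
I(\sigma):=\int W_\sigma(x)v(x)\overline{v(\sigma x)}\frac{dx}{cx+d},\\
W_\sigma(x):=\sum_{\gamma\in\cG_0}\eta_\gamma\overline{\eta_{\sigma\gamma}}\,\psi_\gamma(x)\psi_{\sigma\gamma}(\sigma x).
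\end{gather*}
If $(q',r')$ is the bottom row of $\gamma'$, then $cx+d=(q'u+r')/(qu+r)$ and $c=q'(qu+r)-q(q'u+r')$. Also $a-c\,\sigma x=1/(cx+d)$. Hence, wherever the integrand is non-zero,
\begin{equation}\label{support}
|c|\le4BC,\qquad x,\ \sigma x\asymp X,\qquad cx+d,\ a-c\,\sigma x\in[1/4,4].
\end{equation}
For each $x$ the sum $W_\sigma(x)$ has $O(1)$ non-zero terms, and so $W_\sigma^{(j)}\ll(BC)^j$. Let $c_0$ be a large absolute constant. We distinguish three cases.

\emph{Case 1: $c=0$.} Here $\sigma=T_h$. We have $\psi_{T_h\gamma}(x+h)=\psi_\gamma(x)$. By \eqref{U shift} it follows that $W_{T_h}=i^{-\nu h}W$, where $W:=\sum_{\gamma\in\cG_0}|\eta_\gamma|^2\psi_\gamma^2$ is bounded and $1$-periodic. Therefore
\begin{equation*}
\sum_hI(T_h)=\int_0^1W(x)\Big|\sum_hi^{\nu h}v(x+h)\Big|^2dx\ll\cN_\nu(v)\pc MN/\rho.
\end{equation*}

\emph{Case 2: $0<|c|X\le c_0$.} By \eqref{support} we have $a,d\ll1$, so there are $O(1/X)$ such matrices. For each of them the Cauchy--Schwarz inequality gives $I(\sigma)\ll\|v\|_2^2$. By \eqref{relations} and \eqref{v norms}, their total contribution is $\pc MN/\rho^2$.

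\emph{Case 3: $|c|X>c_0$.} Put $\delta:=1/(cX)$, $y_1:=-d\delta$, $y_2:=a\delta$, and substitute $t=cx+d$. Then
\begin{equation*}
x/X=y_1+\delta t,\qquad\sigma x/X=y_2-\delta/t,
\end{equation*}
and $y_1,y_2\asymp1$ by \eqref{support}. Insert \eqref{v formula} twice, with summation variables $n_1=N\xi_1$ and $n_2=N\xi_2$. The argument of $e(\cdot)$ is $Z$ times
\begin{equation*}
G(\xi_1,y_1+\delta t)-G(\xi_2,y_2-\delta/t)=G(\xi_1,y_1)-G(\xi_2,y_2)+\delta P^*(t,\xi_1,\xi_2),
\end{equation*}
where
\begin{equation*}
P^*(t,\xi_1,\xi_2)=t\,G_y(\xi_1,y_1)+t^{-1}G_y(\xi_2,y_2)+O(|\delta|).
\end{equation*}
The error bound holds for all derivatives, uniformly for $\xi_1,\xi_2\in[1/2,3]$ and $t$ in any fixed compact subinterval of $(0,\infty)$. We have $G_y\asymp1$, and $c_0$ is large. So on a sufficiently long such interval $P^*_{tt}\asymp1$, and $P^*$ has a unique critical point $t(\xi_1,\xi_2)$.

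The large parameter in the integral over $t$ is $T:=Z|\delta|=M/(4|c|)$. The weight is $R$-inert with $R:=4BC/|c|\ge1$. By \eqref{range},
\begin{equation*}
R\ll BCX\le k^{2/9}\ll Z^{1/3},\qquad\frac{R^2}{T}\ll\frac{R\,BC}{M}\pc k^{2/9+1/3-7/9}=k^{-2/9}.
\end{equation*}
Thus \eqref{SP} applies, and up to a negligible error
\begin{equation*}
I(\sigma)=\frac{M^2}{Z|c|\sqrt T}\sum_{\mathbf n\in\Z^2}w_2(\mathbf n/N)e(ZP(\mathbf n/N)).
\end{equation*}
Here $w_2$ is $Z^{1/3}$-inert with support in $[1,2]^2$, and
\begin{equation*}
P(\xi_1,\xi_2):=G(\xi_1,y_1)-G(\xi_2,y_2)+\delta P^*(t(\xi_1,\xi_2),\xi_1,\xi_2).
\end{equation*}
The mixed derivatives of $P$ are $O(1/c_0)$, while $|P_{111}|,|P_{222}|\gg1$ by Lemma \ref{lem:phase} (i). By Lemma \ref{lem:2D}, \eqref{relations} and \eqref{relations2}, the sum over $\mathbf n$ is $\pc NZ^{1/3}/\rho$. Since $M=4Z/X$, we obtain
\begin{equation*}
I(\sigma)\pc\frac{MN}{\rho}(|c|X)^{-1/2}Z^{-1/6}.
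\end{equation*}

If $|c|X\asymp A$, then $|a|,|d|\asymp A$, and $ad\ne1$ because $c_0$ is large. As $bc=ad-1$, the divisor bound shows that there are $\pc A^2$ such matrices. We sum over dyadic $A\ll BCX=(B/C)k^{1/9}$. The total contribution of Case 3 is
\begin{equation*}
\pc\frac{MN}{\rho}\Big(\frac BC\Big)^{3/2}\Big(\frac kZ\Big)^{1/6}\ll\frac{MN}{\rho^2}\Big(\frac BC\Big)^{3/2}.
\end{equation*}
This proves \eqref{IB}.
\end{proof}

\subsection{Analysis of $\Sigma_B$ for large $B$}
\begin{lem}\label{lem:large}
For $B>Ck^{1/9}$ we have $|\Sigma_B|^2\pc\cT$. Moreover, $|\tau_\nu(\psi_\infty v)|^2\pc\cT$.
\end{lem}
\begin{proof}
For $B\le B_\infty$ let $E_B$ be the set of $x$ in the support of $v$ such that $|p-qx|\le2/B$ for some integers $p$ and $1\le q\le C$. We have $1\pc CX$, since $(CX)^2=k^{1/9}X$ and $k^{-1/9}<\rho\pc X$. Hence
\begin{equation*}
\meas E_B\ll\sum_{q\le C}\frac{1+qX}{qB}\pc\frac{CX}{B}.
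\end{equation*}
By \eqref{v formula} we have $v\ll MN/\sqrt Z$. Together with \eqref{v norms} this gives
\begin{equation}\label{EB}
\int_{E_B}|v|^2\pc\min\Big(\frac{MN}{\rho},\ \frac{MN^2C}{B}\Big).
\end{equation}

Fix $u$. The matrices $\gamma\in\cG$ with $v_\gamma(u)\neq0$ have $O(BC)$ possible bottom rows. For each row, the condition $\gamma u\asymp X$ leaves $O(1+X)$ matrices. By the Cauchy--Schwarz inequality,
\begin{equation*}
\mathcal{I}_B\ll BC(1+X)\sum_{\gamma\in\cG_0}\|\psi_\gamma v\|_2^2\ll BC(1+X)\int_{E_B}|v|^2.
\end{equation*}
Lemma \ref{lem:SigmaB} and \eqref{EB} now yield
\begin{equation}\label{large B}
|\Sigma_B|^2\pc(1+X)\frac{MC}{B}\cdot\frac{MN}{\rho}+(1+X)MN^2C^2.
\end{equation}
By \eqref{relations} we have $1+X\pc X/\rho=k^{1/9}/(\rho C^2)$. So for $B>Ck^{1/9}$ the first term in \eqref{large B} is $\pc\cT$ by \eqref{range}. The second term is
\begin{equation*}
\pc k^{1/9}MN^2/\rho\asymp\cT Nk^{-7/9}\ll\cT.
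\end{equation*}

Finally, Lemma \ref{lem:cauchy} with $Y=M$ and \eqref{parseval} give
\begin{equation*}
|\tau_\nu(\psi_\infty v)|^2\pc M(1+X)\int_{E_{B_\infty}}|v|^2+1\pc(1+X)MN^2C^2,
\end{equation*}
which is again the second term in \eqref{large B}.
\end{proof}

There are $O(\log k)$ values of $B$ in \eqref{dissection}. Thus Lemmas \ref{lem:small} and \ref{lem:large} establish \eqref{goal}, and Lemma \ref{key lem} is proved.

\subsection{Proof of main theorems}
We use the bound $\omega(\ff)\pc1/k$ of \cite{HoL} and the convexity bound $L(\sym^2\ff,1/2)\pc k^{1/2}$.

\begin{proof}[Proof of Theorem \ref{main thm}]
The approximate functional equation \cite[Theorem 5.3]{IK} reads
\begin{equation*}
L(\ff,1/2)=2\sum_{l\ge1}\frac{\lambda_\ff(l)}{\sqrt l}V(l),\qquad V(y):=\frac{1}{2\pi i}\int_{(2)}\frac{\Gamma(2k+s)}{\Gamma(2k)}\frac{\exp(s^2)}{(2\pi y)^s}\frac{ds}{s}.
\end{equation*}
Shifting the contour, we see that $y^jV^{(j)}(y)\ll_{j,J}(1+y/k)^{-J}$ and $V(y)=1+O((y/k)^{1/2})$. At a negligible cost we truncate $V$ smoothly to $y\le k^{1+\epsilon}$. We then apply Lemma \ref{lem:EF} to \eqref{moment}.

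The terms $M^D(l)$ contribute
\begin{equation*}
\sum_{l\ge1}\frac{c_k-2\log l}{l^{3/2}}V(l^2)=2\M^D+O(k^{-1/4+\epsilon}).
\end{equation*}
By \eqref{mean square}, the terms $M^{ND}(l)$ contribute
\begin{equation*}
\ll k^{-1/2}\sum_{l\le k^{1+\epsilon}}l^{-3/4}|\LL_{-4l}(1/2)|\pc k^{-1/4}.
\end{equation*}
In $ET_2(l)$ put $x=4l/n^2$, so that $1-x\ge n^{-2}$. If $n\le k^{2/3}$, then $1-\sqrt{1-x}\le1-k^{-2/3}$. If $n>k^{2/3}$, then $1-\sqrt{1-x}\le x\le n^{-1/3}$. By \eqref{Psi}, the contribution of $ET_2(l)$ is negligible.

In $ET_1(l)$ put $m=4l-n^2$ and $\theta=\arctan(\sqrt m/n)$. Then $n^2/(4l)=\cos^2\theta$ and $\sin^2\theta=m/(4l)$, so that $\theta\ge1/\kc$. The error term in \eqref{Phi} contributes
\begin{equation*}
\ll k^{-3/2}\sum_{n^2+m\le4k^{1+\epsilon}}m^{-3/4}|\LL_{-m}(1/2)|\pc k^{-3/4}.
\end{equation*}
The leading term in \eqref{Phi} contributes
\begin{equation*}
-4\sqrt{\frac{2\pi}{\kc}}\sum_{\substack{n,m\ge1\\4\mid n^2+m}}\LL_{-m}(1/2)\frac{V(l)}{l^{1/2}m^{1/4}}\sin\kc\theta,\qquad l=\frac{n^2+m}{4}.
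\end{equation*}
A smooth partition of unity in $n$ and $m$ splits this into $O(\log^2k)$ pieces. Each piece is $(kL)^{-1/2}M^{-1/4}$ times the imaginary part of a sum of the form \eqref{key}. By Lemma \ref{key lem} it is $\pc k^{4/9-1/2}=k^{-1/18}$. Since $\epsilon$ is arbitrary, \eqref{main formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Let $\mathcal{S}$ be the set of forms in question. We have $L(\ff,1/2)\ge0$ by \cite{KZ}, and
\begin{equation*}
\sum_{\ff\in H_{4k}}\omega(\ff)L^3(\ff,1/2)\pc1
\end{equation*}
by Peng \cite{Peng}; see also \cite{Fr}. Theorem \ref{main thm} and H\"older's inequality give
\begin{equation*}
1\ll\M\pc k^{1/2}\sum_{\ff\in\mathcal{S}}\omega(\ff)L(\ff,1/2)\pc k^{1/2}\left(\#\mathcal{S}/k\right)^{2/3}.
\end{equation*}
Hence $k^{1/4}\pc\#\mathcal{S}$, as claimed.
\end{proof}

\end{document}
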